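# Preaisles of bounded derived categories beyond complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi classified the preaisles of $D^b(R)$ that contain $R$ and are closed under direct summands, when $R$ is locally a hypersurface or a quotient of a regular ring by a regular sequence. Hrbek, Lank, Le Gros and Pavon removed the condition of containing $R$ and treated the corresponding schemes. We extend the classification to every noetherian scheme whose local rings are complete intersections or dominant. This includes all locally complete intersection schemes, all locally Golod schemes, and all schemes of codepth at most two. We also remove closure under direct summands, and characterize the noetherian schemes for which Takahashi's reduction to thick subcategories holds.

## 1. Introduction

### 1.1. Conventions

Rings are commutative and noetherian. Throughout, $X$ is a noetherian scheme, not assumed separated or finite-dimensional. Put $D(X)=D^b_{\rm coh}(X)$, $D(R)=D(\operatorname{Spec}R)$ and $D_{\rm sg}(R)=D(R)/\operatorname{Perf}(R)$. Tensor products of complexes are derived. The highest and lowest degrees of nonzero cohomology of $M$ are $\sup M$ and $\inf M$. The symbols $F^{\ge n}$ and $F^{\le n}$ denote brutal truncations of a complex $F$. Subcategories are strictly full.

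A *preaisle* is a subcategory containing $0$ and closed under extensions and $[1]$. It is *suspended* if it is also closed under direct summands. We write $\langle\mathcal S\rangle$, $\operatorname{tria}\mathcal S$ and $\operatorname{thick}\mathcal S$ for the suspended, triangulated and thick subcategories generated by $\mathcal S$. We write $\mathcal A^\natural$ for the closure of $\mathcal A$ under summands.

A preaisle $\mathcal A\subseteq D(X)$ is called:

- *tensor* if $P\otimes M\in\mathcal A^\natural$ for all $M\in\mathcal A$ and all $P$ in the category $\operatorname{Perf}^{\le0}(X)$ of perfect complexes with $\sup P\le0$;
- *proxy small* if, for every $x\in\operatorname{Supp}\mathcal A$, the category $\operatorname{thick}\{M_x:M\in\mathcal A\}$ contains a nonzero perfect complex.

If $X$ is affine, every preaisle is tensor, because $\operatorname{Perf}^{\le0}(R)=\langle R\rangle$. Every preaisle containing $\mathcal O_X$ is proxy small. If $X$ is locally a complete intersection, every preaisle is proxy small [DGI, Theorem 9.4].

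A map $f:X\to\mathbb Z\cup\{\pm\infty\}$ is *order-preserving* if $f(x)\le f(y)$ whenever $y\in\overline{\{x\}}$. Set
$$\mathcal U_f=\{M:\sup M_x\le f(x)\text{ for all }x\},\qquad Z_f=\{x:f(x)>-\infty\}.$$
A preaisle $\mathcal A$ defines the order-preserving map $f_{\mathcal A}(x)=\sup_{M\in\mathcal A}\sup M_x$.

A local ring with residue field $k$ is *dominant* if $k\in\operatorname{thick}M$ for every nonzero object $M$ of its singularity category [T2]. Examples are regular rings, hypersurfaces, Burch rings and rings with quasi-decomposable maximal ideal [T2], and all Golod rings [KM].

We say a local ring is *of dominant type* if it has the same completion as the quotient of a dominant local ring by a possibly empty regular sequence. Complete intersections and dominant rings are of dominant type.

### 1.2. Previous results

For a locally complete intersection ring $R$, Takahashi showed that the suspended subcategories of $D(R)$ containing $R$ correspond to pairs consisting of an order-preserving map $\operatorname{Spec}R\to\mathbb N\cup\{\infty\}$ and a thick subcategory of $D_{\rm sg}(R)$ [T1, §9]. His main theorem [T1, Theorem 1.4] replaces the thick subcategory by a specialization-closed subset of Stevenson's space [St1]. It requires $R$ to be locally a hypersurface, or a quotient of a finite-dimensional regular ring by a regular sequence. It also classifies the resolving subcategories of $D(R)$, extending [DT].

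The strongest subsequent classification I know is due to Hrbek, Lank, Le Gros and Pavon [HLLP, Theorems 1.3 and 1.5]. They classify all suspended tensor subcategories of $D(X)$ in two cases:

- $X$ is separated with hypersurface singularities;
- $X$ is a complete intersection cut out by a section of a vector bundle on a separated finite-dimensional regular scheme, subject to an ampleness condition and the resolution property.

For general $X$ they embed the suspended tensor subcategories generated by "$t$-$\otimes$-proxy small" objects into a set of pairs, each consisting of a filtration of $X$ and a suspended subcategory of the singularity category [HLLP, Theorem 1.1].

For classifications of *thick* subcategories over locally dominant rings, see [T2, KT].

### 1.3. New results

In Section 5 we construct a partially ordered set $V(X)=\bigsqcup_{x\in X}V_x$ and supports $\sigma(M)\subseteq V(X)$. If $\mathcal O_{X,x}$ is a complete intersection of codimension $e$, then $V_x\cong\mathbb P^{e-1}_{\kappa(x)}$. Otherwise $V_x$ is a point. The specialization order is defined from the equations of the completed local rings. Put
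$$\mathcal T_{Z,W}=\{M\in D(X):\operatorname{Supp}M\subseteq Z,\ \sigma(M)\subseteq W\}.$$

**Theorem A.** *Suppose each local ring of $X$ is a complete intersection or dominant. The proxy small tensor preaisles of $D(X)$ correspond bijectively to the triples $(f,W,H)$, where*

- *$f:X\to\mathbb Z\cup\{\pm\infty\}$ is order-preserving;*
- *$W\subseteq V(X)$ is specialization-closed and lies over $Z_f$;*
- *$H$ is a subgroup of the Grothendieck group $K_0(\mathcal T_{Z_f,W})$.*

*The preaisle attached to a triple is*
$$\{M\in\mathcal T_{Z_f,W}\cap\mathcal U_f:[M]\in H\}.$$
*It is closed under summands exactly when $H$ is the whole group. In particular, the suspended tensor subcategories containing $\mathcal O_X$ correspond to*
$$\{\text{order-preserving maps }X\to\mathbb N\cup\{\infty\}\}\times\{\text{specialization-closed subsets of }V(X)\}.$$

This goes beyond [T1] and [HLLP] in three ways.

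1. It covers every noetherian locally complete intersection scheme, with no embedding in a regular scheme and no excellence assumption. As far as I know, this generality is new even for thick subcategories (Theorem 6.1).
2. It covers singularities that are not complete intersections, or even Cohen–Macaulay. For example, it applies whenever $\operatorname{edim}\mathcal O_{X,x}-\operatorname{depth}\mathcal O_{X,x}\le2$ for all $x$, since such rings are complete intersections or Golod [Av, §§5.2–5.3].
3. It does not assume closure under summands. Thus it classifies **all** preaisles of $D^b(R)$ for **every** locally complete intersection ring $R$.

The next theorem determines exactly when the reduction to thick subcategories is valid.

**Theorem B.** *For any noetherian scheme $X$, the following are equivalent.*

1. *The map $\mathcal A\mapsto(f_{\mathcal A},\operatorname{thick}\mathcal A)$ is a bijection from the suspended tensor subcategories containing $\mathcal O_X$ to the pairs consisting of an order-preserving map $X\to\mathbb N\cup\{\infty\}$ and a thick tensor subcategory containing $\mathcal O_X$.*
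2. *Every proxy small tensor preaisle $\mathcal A$ equals $\operatorname{tria}\mathcal A\cap\mathcal U_{f_{\mathcal A}}$.*
3. *For every $x\in X$, every suspended subcategory of $D_{\rm sg}(\mathcal O_{X,x})$ is thick.*

*These conditions hold if all local rings of $X$ are of dominant type. They fail for the spectrum of some artinian Gorenstein ring.*

Finally we extend the part of Takahashi's theorem concerning resolving subcategories. A subcategory of $D(R)$ is *resolving* if it contains $R$ and is closed under summands, extensions and $[-1]$. For subcategories of $\operatorname{mod}R$, one replaces $[-1]$ by syzygies.

**Theorem C.** *Let $R$ be a Cohen–Macaulay ring whose localizations at primes are of dominant type. The resolving subcategories of $D(R)$ correspond bijectively to the pairs $(g,\mathcal T)$, with $g:\operatorname{Spec}R\to\mathbb N\cup\{\infty\}$ order-preserving and $\mathcal T$ a thick subcategory containing $R$, by*
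$$(g,\mathcal T)\longmapsto\{M\in\mathcal T:\operatorname{ht}\mathfrak p-\operatorname{depth}M_{\mathfrak p}\le g(\mathfrak p)\text{ for all }\mathfrak p\}.$$
*Intersection with $\operatorname{mod}R$ gives a bijection from those with $g(\mathfrak p)\le\operatorname{ht}\mathfrak p$ for all $\mathfrak p$ to the resolving subcategories of $\operatorname{mod}R$. If each $R_{\mathfrak p}$ is a complete intersection or dominant, the categories $\mathcal T$ correspond to the specialization-closed subsets of $V(\operatorname{Spec}R)$.*

## 2. A local–global principle

**Lemma 2.1.** *Let $\mathcal A$ be a preaisle of a triangulated category.*

*(a) $\mathcal A^\natural$ is suspended, $\operatorname{tria}\mathcal A=\bigcup_n\mathcal A[-n]$, and $\operatorname{thick}\mathcal A=\bigcup_n\mathcal A^\natural[-n]$.*

*(b) $\mathcal A=\mathcal A^\natural\cap\operatorname{tria}\mathcal A$.*

*(c) If $h:L\to M$ factors through $N$, then $M$ is a summand of an extension of $\operatorname{cone}h$ by $N$. Dually, $L$ is a summand of an extension of $N$ by the fibre $(\operatorname{cone}h)[-1]$.*

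*Proof.* Note that $\mathcal A$ is closed under cones.

(a) Given a triangle $L\to M\to N$ with $L\oplus L'$ and $N\oplus N'$ in $\mathcal A$, we have $M\oplus L'\oplus N'\in\mathcal A$. So $\mathcal A^\natural$ is suspended. The two increasing unions are closed under cones and all shifts, and the second is closed under summands.

(b) If $M\oplus M'\in\mathcal A$, the cone of its endomorphism $0\oplus1$ shows that $M\oplus M[1]\in\mathcal A$. If also $M[1]\in\mathcal A$, then $M=\operatorname{cone}(M[1]\to M\oplus M[1])\in\mathcal A$. Now use (a) and descending induction on shifts.

(c) Write $h=ge$ with $e:L\to N$. Take triangles
$$C[-1]\xrightarrow{\delta}L\xrightarrow{h}M\xrightarrow{\pi}C,\qquad C[-1]\xrightarrow{e\delta}N\xrightarrow{j}E\xrightarrow{\rho}C.$$
There is $a:M\to E$ with $ah=je$ and $\rho a=\pi$. Since $ge\delta=0$, there is $b:E\to M$ with $bj=g$. Then $(ba-1)h=0$, so $ba-1=q\pi$ for some $q$. Hence $(b-q\rho)a=1$. ∎

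For a local ring $(R,\mathfrak m,k)$, let $K$ be the Koszul complex on generators of $\mathfrak m$. Let $D_{\rm fl}(R)\subseteq D(R)$ consist of the complexes with finite length cohomology. For $R=\mathcal O_{X,x}$ we write $K_x$ for $K$. We use two standard facts:

- completion gives an equivalence $D_{\rm fl}(R)\simeq D_{\rm fl}(\widehat R)$ preserving cohomology;
- $K\in\operatorname{thick}P$ for every nonzero perfect complex $P$, by the Hopkins–Neeman theorem [Ne].

**Lemma 2.2.** *Let $R$ be local and $M\in D(R)$. Then $K\otimes M\in\langle M\rangle\cap D_{\rm fl}(R)$ and $\sup(K\otimes M)=\sup M$. If $M\in D_{\rm fl}(R)$, then $M\in\langle K\otimes M\rangle$. In particular, $\langle K\rangle$ contains every perfect $M\in D_{\rm fl}(R)$ with $\sup M\le0$.*

*Proof.* The first assertions follow from the construction of $K$ by cones and Nakayama's lemma. Let $M\in D_{\rm fl}(R)$ and $t\in\mathfrak m$. Some $t^n$ acts as zero on $M$, so $M$ is a summand of $K(t^n)\otimes M$. By the octahedral axiom, the latter is an iterated extension of copies of $K(t)\otimes M$. Repeat for each generator of $\mathfrak m$. Finally, $M\in\langle R\rangle$ implies $K\otimes M\in\langle K\rangle$. ∎

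Call a morphism $\varepsilon:J\to\mathcal O_X$ in $\operatorname{Perf}^{\le0}(X)$ a *neighbourhood of $x$* if $\varepsilon_x$ is an isomorphism. We use it to identify $(J\otimes M)_x$ with $M_x$. Tensor products of neighbourhoods of $x$ are neighbourhoods of $x$.

**Lemma 2.3.** *Let $x\in X$ and $M,N\in D(X)$.*

*(a) For each reduced closed subscheme $Z$ there is $P_Z\in\operatorname{Perf}^{\le0}(X)$ with support $Z$ and $H^0(P_Z)=\mathcal O_Z$.*

*(b) Every object of $D(\mathcal O_{X,x})$ is a stalk. Every morphism $M_x\to N_x$ is the stalk of a morphism $J\otimes M\to N$, for some neighbourhood $J\to\mathcal O_X$ of $x$.*

*(c) If $g:M\to N$ has $g_x=0$, then $g\circ(\varepsilon\otimes M)=0$ for some neighbourhood $\varepsilon$ of $x$.*

*Proof.* By perfect approximation with supports ([LN]; [SP, Tag 08ES]), for any $m$ there is a perfect complex $P_Z$ supported on $Z$ and a map $P_Z\to\mathcal O_Z$ whose cone has cohomology only in degrees below $-m$. This proves (a).

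Quasi-coherent cohomology on $X$ has finite cohomological dimension [SP, Tag 08D5]. So for large $m$ the map $\mathcal O_X\to\mathcal O_Z$ lifts to $P_Z$. Its fibre $\varepsilon:J\to\mathcal O_X$ lies in $\operatorname{Perf}^{\le0}(X)$ and is invertible off $Z$. The image of $H^0(\varepsilon)$ is the ideal of $Z$.

We claim that $\varepsilon^{\otimes n}\otimes C=0$ for $n\gg0$ whenever $C\in D(X)$ is supported on $Z$. If $C$ is an $\mathcal O_Z$-module, then $J\otimes C\to C$ is determined by its effect on $H^0$, which is zero. If exponents $a$ and $b$ work for the ends of a triangle, then $a+b$ works for its middle term, by naturality. The claim follows by dévissage. Consequently every map $M\to C$ is killed by precomposition with some $\varepsilon^{\otimes n}\otimes M$.

Objects, morphisms and equalities of morphisms in $D(\mathcal O_{X,x})$ extend to an affine open $U\ni x$. Moreover, $D(U)$ is the Verdier quotient of $D(X)$ by the objects supported on $Z=X\setminus U$. In particular objects extend to $X$.

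A morphism on $U$ is represented by a roof $M\leftarrow M'\to N$ whose left arrow has cone supported on $Z$. Some $\varepsilon^{\otimes n}\otimes M$ then factors through $M'$, which gives (b). A morphism vanishing on $U$ factors through an object supported on $Z$, which gives (c). ∎

For a suspended tensor subcategory $\mathcal A$, put
$$\mathcal A(x)=\langle K_x\otimes N_x:N\in\mathcal A\rangle\subseteq D_{\rm fl}(\mathcal O_{X,x}).$$
The following is a finite length form of the local–global principles in [T1, §5] and [HLLP].

**Proposition 2.4.** *An object $M\in D(X)$ belongs to $\mathcal A$ if and only if $K_x\otimes M_x\in\mathcal A(x)$ for all $x\in X$.*

*Proof.* Only sufficiency needs proof. The class of objects satisfying the local conditions is closed under tensoring with $\operatorname{Perf}^{\le0}(X)$. We use noetherian induction on $\operatorname{Supp}M$. Let $M\ne0$ and let $x$ be a generic point of its support.

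The stalks at $x$ of objects of $\mathcal A$ form a preaisle. Indeed, for $N,N'\in\mathcal A$, any map $N_x\to N'_x[1]$ extends to a map $J\otimes N\to N'[1]$, whose fibre lies in $\mathcal A$. The summand closure of this preaisle contains $\mathcal A(x)$. Since $M_x$ has finite length cohomology, Lemma 2.2 shows that $M_x$ is a summand of $N_x$ for some $N\in\mathcal A$.

Extend the inclusion and retraction to $a:J_1\otimes M\to N$ and $b:J_2\otimes N\to M$. The maps $b\circ(J_2\otimes a)$ and $\varepsilon_2\otimes\varepsilon_1\otimes M$ agree at $x$. By Lemma 2.3(c), there is therefore a neighbourhood $\varepsilon$ of $x$ such that $\varepsilon\otimes M$ factors through $J_2\otimes N\in\mathcal A$.

Its cone $(\operatorname{cone}\varepsilon)\otimes M$ satisfies the local conditions and has support in $\operatorname{Supp}M\setminus\{x\}$. By induction it lies in $\mathcal A$. Lemma 2.1(c) gives $M\in\mathcal A$. ∎

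## 3. Local rings

Consider the following condition on a local ring $R$:
$$M\in\langle K,M[1]\rangle\quad\text{for all }M\in D_{\rm fl}(R)\text{ with }\sup M\le0.\tag{$\star$}$$

**Lemma 3.1.** *Assume $(\star)$. Let $\mathcal A\subseteq D_{\rm fl}(R)$ be suspended, and suppose $\mathcal T=\operatorname{thick}\mathcal A$ contains $K$. Put $s=\sup_{M\in\mathcal A}\sup M$. Then $\mathcal A=\{M\in\mathcal T:\sup M\le s\}$.*

*Proof.* We have $K[-n]\in\mathcal A$ for some $n$. So it suffices to prove the following two claims.

*Claim 1. If $K[-n]\in\mathcal A$, then $\mathcal A$ contains every $M\in\mathcal T$ with $\sup M\le n$.*

We have $M[j]\in\mathcal A$ for $j\gg0$. By $(\star)$, $M[j]\in\langle K[-n],M[j+1]\rangle$ for all $j\ge0$. Apply descending induction.

*Claim 2. If $K[-n]\in\mathcal A$ and $n<s$, then $K[-n-1]\in\mathcal A$.*

We adapt an argument for perfect complexes from [T1, §3]. Shifting $\mathcal A$, assume $n=-1$. Choose $M\in\mathcal A$ with $\sup M=0$, and let $F$ be its minimal free resolution. Put $P=F^{\ge-1}$. There is a triangle $N\to P\to M$ in $D(R)$ with $\sup N\le-1$.

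Both $K\otimes P$ and $K\otimes M$ lie in $\mathcal T$, hence so does $K\otimes N$. Claim 1 gives $K\otimes N\in\mathcal A$, so $K\otimes P\in\mathcal A$. The entries of $F^{-1}\to F^0$ lie in $\mathfrak m$ and so act null-homotopically on $K$. Thus
$$K\otimes P\cong(K\otimes F^0)\oplus(K\otimes F^{-1})[1].$$
As $F^0\ne0$, we get $K\in\mathcal A$. ∎

Let $Q$ be local, let $t$ be a nonzerodivisor in its maximal ideal, and put $R=Q/(t)$. For $M\in D(R)$ there is a standard triangle
$$M[1]\to R\otimes_QM\to M\to M[2].\tag{3.1}$$
To obtain it, lift a free resolution of $M$ to a graded free $Q$-module $\widetilde F$ with $\widetilde d^{\,2}=t\tau$. Then $\widetilde F\oplus\widetilde F[1]$, with differential $(a,b)\mapsto(\widetilde da+tb,-\tau a-\widetilde db)$, resolves $M$ over $Q$. Now reduce modulo $t$.

**Proposition 3.2.** *Every local ring of dominant type satisfies $(\star)$.*

*Proof.* The condition depends only on the completion. So it suffices to prove it for dominant rings, and to show that it passes from $Q$ to $Q/(t)$. Let $M\in D_{\rm fl}(R)$ with $\sup M\le0$, and put $\mathcal A=\langle K,M[1]\rangle$.

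Suppose $R$ is dominant. If $M$ is perfect, use Lemma 2.2. Otherwise $k\in\operatorname{thick}(R,M)$, and tensoring with $K$ gives $k\in\operatorname{thick}(K,M)$. So $k[a]\in\mathcal A$ for some $a\ge1$. Hence $\mathcal A$ contains all $L\in D_{\rm fl}(R)$ with $\sup L\le-a$. For a minimal free resolution $F$ of $M$, both ends of the triangle
$$K\otimes F^{\ge1-a}\to K\otimes M\to K\otimes F^{\le-a}$$
now lie in $\mathcal A$. Lemma 2.2 gives $M\in\mathcal A$.

Suppose $R=Q/(t)$ and $Q$ satisfies $(\star)$. Over $Q$ we have $M\in\langle K^Q,M[1]\rangle$, where $K^Q$ is the Koszul complex of $Q$. Therefore
$$R\otimes_QM\in\langle R\otimes_QK^Q,\ R\otimes_QM[1]\rangle\subseteq\mathcal A,$$
by Lemma 2.2 and (3.1). Since $M[2]\in\mathcal A$, the triangle $R\otimes_QM\to M\to M[2]$ gives $M\in\mathcal A$. ∎

## 4. Proof of Theorem B

We show that (1), (2) and (3) are each equivalent to

4. *Every local ring of $X$ satisfies $(\star)$.*

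The assertion about dominant type then follows from Proposition 3.2.

**(4)⇒(2).** By Lemma 2.1(b), we may assume that $\mathcal A$ is suspended. Let $M\in\operatorname{thick}\mathcal A\cap\mathcal U_{f_{\mathcal A}}$. If $x\notin\operatorname{Supp}\mathcal A$, then $M_x=0$.

If $x\in\operatorname{Supp}\mathcal A$, proxy smallness gives a nonzero perfect $P$ with $K_x\otimes P\in\operatorname{thick}\mathcal A(x)$. Hence $K_x\in\operatorname{thick}\mathcal A(x)$. By Lemma 2.2, the supremum of $\sup L$ over $L\in\mathcal A(x)$ is $f_{\mathcal A}(x)$. Since $K_x\otimes M_x\in\operatorname{thick}\mathcal A(x)$, Lemma 3.1 gives $K_x\otimes M_x\in\mathcal A(x)$. Proposition 2.4 gives $M\in\mathcal A$.

**(2)⇒(1).** Injectivity is immediate. Given a pair $(f,\mathcal T)$, the category $\mathcal T\cap\mathcal U_f$ is suspended and tensor, and contains $\mathcal O_X$. It contains a shift of each object of $\mathcal T$. It also contains $P_{\overline{\{x\}}}[-n]$ for every integer $n\le f(x)$. So it maps to $(f,\mathcal T)$.

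**(1)⇒(3).** We must show that $L\in\langle L[1]\rangle$ in $D_{\rm sg}(\mathcal O_{X,x})$ for every $L$. After shifting, we can write $L=M_x$ with $M\in D(X)$ and $\sup M\le0$.

Consider the suspended tensor subcategories generated by $\{\mathcal O_X,M\}$ and by $\{\mathcal O_X,M[1]\}$. Both have $f=0$, and they have the same thick closure. So they are equal. Taking stalks gives $L\in\langle\mathcal O_{X,x},L[1]\rangle$, as required.

**(3)⇒(4).** Put $R=\mathcal O_{X,x}$. For $N\in D(R)$ with minimal free resolution $F$, let $p_n:N\to N_n=F^{\le-n}$ be the projection. Its fibre is perfect, and lies in $\langle R\rangle$ if $\sup N\le0$. For each perfect $P$ we have $\operatorname{Hom}(P,N_n)=0$ for $n\gg0$. The calculus of fractions therefore gives
$$\operatorname{Hom}_{D_{\rm sg}(R)}(L,N)=\varinjlim_n\operatorname{Hom}_{D(R)}(L,N_n).\tag{4.1}$$

Let $M\in D_{\rm fl}(R)$ with $\sup M\le0$, and put $\mathcal B=\langle R,M[1]\rangle$. If $N\in\mathcal B$, then every $N_n$ lies in $\mathcal B$. By (4.1), the essential image of $\mathcal B$ in $D_{\rm sg}(R)$ is thus a preaisle. Its summand closure is thick by (3). So $M$ is a summand in $D_{\rm sg}(R)$ of some $N\in\mathcal B$.

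By (4.1) again, some $p_n:M\to M_n$ factors in $D(R)$ through some $N_m\in\mathcal B$. The fibre of $p_n$ lies in $\mathcal B$, so $M\in\mathcal B$ by Lemma 2.1(c). Tensoring with $K$ and applying Lemma 2.2 gives $(\star)$.

**A ring for which the conditions fail.** Let $R$ be an artinian Gorenstein local ring satisfying $(\star)$. Let $M,N$ be finitely generated modules with $\operatorname{Ext}^i_R(M,N)=0$ for $i\gg0$. The suspended subcategory
$$\{C:\operatorname{Ext}^{>0}_R(M,C)=0\}$$
contains $R$, hence $K$, and contains $N[j]$ for $j\gg0$. By $(\star)$ it contains $N$.

Jorgensen and Şega [JS] constructed an artinian Gorenstein local ring with modules whose Ext groups vanish in all large degrees but not in all positive degrees. That ring fails $(\star)$. Their examples are put to a related use in [HLLP]. ∎

## 5. The space $V(X)$

In this section $X$ is an arbitrary noetherian scheme. The construction is modelled on support varieties [AB] and on singular support [St1, AG]. The difficulty is that cohomology operators are available only after completion.

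### 5.1. Recollections

Let $A=Q/(t_1,\dots,t_c)$, where $(Q,\mathfrak n,k)$ is regular local and the $t_i\in\mathfrak n$ form a regular sequence. Put $S=A[\chi_1,\dots,\chi_c]$ with $\deg\chi_i=2$.

Given $M\in D(A)$, lift the differential of a free resolution to $Q$ and write $\widetilde d^{\,2}=\sum t_i\tau_i$. The reductions of the $\tau_i$ define the Eisenbud operators $\chi_i:M\to M[2]$. They are independent of these choices, and commute with one another and with all morphisms. They make $\operatorname{Ext}^*_A(M,N)$ a finitely generated $S$-module for all $M,N\in D(A)$ [Ei, Gu, AS].

Let $\mathfrak a(M)$ be the kernel of $S\to\operatorname{Ext}^*_A(M,M)$. Let $\Sigma(M)\subseteq\operatorname{Proj}S=\mathbb P_A^{c-1}$ be its zero set. This is the union over $N$ of the supports of the modules $\operatorname{Ext}^*_A(M,N)$. Hence $\Sigma$ is invariant under shifts, takes sums to unions, is subadditive on triangles, and is empty on perfect complexes. We use three further known facts.

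**(F1)** If $s\in S$ is homogeneous of degree $d$, the cone $C$ of $s:M\to M[d]$ satisfies $\Sigma(C)=\Sigma(M)\cap\{s=0\}$; compare [AI]. Indeed, $s^2$ acts as zero on $C$, and $\operatorname{Ext}^*(M,C)$ contains a shift of $\operatorname{Ext}^*(M,M)/s\operatorname{Ext}^*(M,M)$. In particular, the part of $\Sigma(M)$ in the closed fibre $\mathbb P_k^{c-1}$ is $\Sigma(K\otimes M)$, which is contained in $\Sigma(k)$.

**(F2)** $\Sigma(k)$ is the projectivization of the kernel of the map $k^c\to\mathfrak n/\mathfrak n^2$, $e_i\mapsto t_i$ [AB, LP]. This is a linear space of dimension $\operatorname{edim}A-\dim A-1$.

**(F3)** If $L,L'\in D_{\rm fl}(A)$ and $\Sigma(L)\subseteq\Sigma(L')$, then $L\in\operatorname{thick}(K,L')$. This is a case of Stevenson's theorem [St2], in the form [LP, Theorem A].

### 5.2. Points and specialization

Call $x$ a *c.i. point* if $\mathcal O_{X,x}$ is a complete intersection. Generizations of c.i. points are c.i. points [Av, Corollary 7.4.6].

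For each c.i. point, fix a presentation
$$A_x:=\widehat{\mathcal O}_{X,x}=Q_x/(t^x_1,\dots,t^x_{c_x})$$
as above, with $Q_x$ a power series ring over a field of characteristic zero or over a Cohen ring. Write $S_x$, $\mathfrak a_x(M)$ and $\Sigma_x(M)$ for the objects of §5.1 attached to $A_x$ and $M_x\otimes A_x$. Define
$$V_x=\Sigma(\kappa(x)),\qquad\sigma_x(M)=\Sigma_x(M)\cap V_x.$$

At every other point, let $V_x$ be a singleton. Put $\sigma_x(M)=\varnothing$ if $M_x$ is perfect, and $\sigma_x(M)=V_x$ otherwise. Set
$$V(X)=\bigsqcup_xV_x,\qquad\sigma(M)=\bigsqcup_x\sigma_x(M).$$

For $v\in V_x$ and $w\in V_y$ we now define the specialization relation $v\leadsto w$. We always require $y\in\overline{\{x\}}$. If $y$ is not a c.i. point, this is the only condition.

Suppose $y$ is a c.i. point, and let $\mathfrak p\in\operatorname{Spec}A_y$ lie over $x$. Let $B$ be the completion of $(A_y)_{\mathfrak p}$. Then $B=Q'/(t^y)$, where $Q'$ is the corresponding completed localization of $Q_y$. The induced local map $A_x\to B$ is flat.

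The ring $Q_x$ is formally smooth over $\mathbb Z$ for its adic topology. So the map $Q_x\to B$ lifts to a map $\varphi:Q_x\to Q'$ [EGA, $0_{\rm IV}$.19.3.10]. Write
$$\varphi(t_i^x)=\sum_ja_{ij}t_j^y.$$
The linear map $e_i\mapsto\sum_ja_{ij}e_j$ over $\kappa(\mathfrak p)$ gives a partially defined map
$$\lambda:\mathbb P^{c_x-1}_{\kappa(\mathfrak p)}\dashrightarrow\mathbb P^{c_y-1}_{\kappa(\mathfrak p)}\to\mathbb P^{c_y-1}_{A_y}.$$
We write $v\leadsto w$ if, for some choice of $\mathfrak p$, $\varphi$ and $(a_{ij})$, there is a point $u$ above $v$ at which $\lambda$ is defined and such that $w\in\overline{\{\lambda(u)\}}$.

A subset of $V(X)$ is *specialization-closed* if it is closed under $\leadsto$.

For a c.i. point $x$, call $v\in V_x$ an *initial point* of $M$ if it is the generic point of an irreducible component of $\Sigma_x(M)$.

**Lemma 5.1.** *Let $M\in D(X)$.*

*(a) $\sigma(M)$ is specialization-closed.*

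*(b) If $y$ is a c.i. point and $w\in\sigma_y(M)$, then $v\leadsto w$ for some initial point $v$ of $M$.*

*(c) If $v\in\sigma_x(M)$ specializes to an initial point $w\in V_y$ of $M$, then $x=y$.*

*Proof.* Take data $x,y,\mathfrak p,\varphi,(a_{ij})$ as above, and put $M_B=M_y\otimes B$. We can compute the Eisenbud operators of $M_B$ for the presentation $B=Q'/(t^y)$ in two ways.

A resolution over $A_y$ gives the base changes of the $\chi_j^y$. For a resolution over $A_x$, apply $\varphi$ to the equation $\widetilde d^{\,2}=\sum_it_i^x\tau_i$. This gives the operators $\sum_ia_{ij}\chi_i^x$. Thus $B[\chi^y]$ acts on $\operatorname{Ext}_B^*(M_B,M_B)$ through the $B$-algebra map
$$\theta:B[\chi^y]\to B[\chi^x],\qquad\chi_j^y\mapsto\sum_ia_{ij}\chi_i^x.$$
Since $B$ is flat over both $A_x$ and $A_y$, the kernels of the two actions are extended from $\mathfrak a_x(M)$ and $\mathfrak a_y(M)$. So $\theta$ induces an injection
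$$B[\chi^y]/\mathfrak a_y(M)B[\chi^y]\hookrightarrow B[\chi^x]/\mathfrak a_x(M)B[\chi^x].\tag{5.1}$$

(a) Let $v\in\sigma_x(M)$ and $v\leadsto w\in V_y$. Then $M_x$ is not perfect, so neither is $M_y$. This settles the case where $y$ is not a c.i. point. Otherwise (5.1) shows that $\lambda(u)$ lies in the closed set $\Sigma_y(M)$. Hence so does $w$.

(c) The point $\lambda(u)\in\Sigma_y(M)$ specializes to the generic point $w$ of a component, so $\lambda(u)=w$. Hence $\mathfrak p$ is the maximal ideal and $x=y$.

(b) Choose a minimal prime $\eta$ of $\mathfrak a_y(M)$ contained in $w$. Put $\mathfrak p=\eta\cap A_y$, let $x$ be its image in $X$, and choose the remaining data.

The ideal $\eta B[\chi^y]$ is prime, because $B/\mathfrak pB=\kappa(\mathfrak p)$. It is minimal over $\mathfrak a_y(M)B[\chi^y]$, since any prime between the two contracts to $\eta$. Under an injective ring map, every minimal prime is the contraction of a minimal prime. So (5.1) gives a minimal prime $u$ of $\mathfrak a_x(M)B[\chi^x]$ with $\theta^{-1}(u)=\eta B[\chi^y]$.

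This prime is homogeneous, contains $\mathfrak pB$, and does not contain all the $\chi_i^x$. It is therefore a point of $\mathbb P^{c_x-1}_{\kappa(\mathfrak p)}$, and $\lambda(u)=\eta$. By going-down for the flat map $S_x\to B[\chi^x]$, its contraction $v$ is minimal over $\mathfrak a_x(M)$. It lies in the closed fibre, so $v\in V_x$ by (F1). Thus $v$ is initial and $v\leadsto w$. ∎

### 5.3. Realizing supports

The next lemma provides the finiteness that would otherwise come from a regular ambient scheme.

**Lemma 5.2.** *For $M\in D(X)$, only finitely many c.i. points of $X$ carry an initial point of $M$.*

*Proof.* An initial point $v\in V_x$ is an associated prime of the submodule
$$S_x/\mathfrak a_x(M)\subseteq\operatorname{Ext}^*(M_x,M_x)\otimes A_x.$$
By flatness, $\operatorname{Ext}^*(M_x,M_x)$ then has a nonzero element killed by $\mathfrak m_x$. So $x\in\operatorname{Ass}_R\operatorname{Ext}_R^*(M,M)$ for every affine open $\operatorname{Spec}R$ containing $x$.

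A finitely generated module over $R[z_1,\dots,z_r]$ has finitely many associated primes over $R$, as a prime filtration shows. Every subset of $X$ is quasi-compact. It therefore suffices to prove:

*Each c.i. point $y$ has an affine open neighbourhood $\operatorname{Spec}R$ such that $\operatorname{Ext}_R^*(M,M)$ is a finitely generated module over some $R[z_1,\dots,z_r]$.*

Write $O=\mathcal O_{X,y}$, $A=A_y$, $k=\kappa(y)$ and $c=c_y$.

*Step 1.* Put $M_0=M_y$. Given $M_i$ with $i<c$, choose $\beta_i\in\operatorname{Ext}^2_O(M_i,M_i)$ congruent to $\chi_{i+1}$ modulo $\mathfrak m_y(\operatorname{Ext}^2_O(M_i,M_i)\otimes A)$. Form a triangle
$$M_i\xrightarrow{\beta_i}M_i[2]\to M_{i+1}\xrightarrow{\gamma_i}M_i[1].$$
On $\operatorname{Ext}^*_A(M_i\otimes A,k)$, the element $\beta_i$ acts as $\chi_{i+1}$. The $S_y$-linear long exact sequences show inductively that $\chi_1,\dots,\chi_i$ act nilpotently on this module. For $i=c$, finite generation makes it finite-dimensional. Hence $M_c$ is perfect.

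*Step 2.* Put $G=\bigoplus_iM_i$ and $E=\operatorname{Ext}_O^*(G,G)$. The $A$-algebra $E\otimes A$ is finite over $S_y$, hence finitely generated. By faithful flatness, $E$ has finitely many homogeneous $O$-algebra generators $e_l$.

The central elements of degree two in $E$ form the kernel of the map $z\mapsto(ze_l-e_lz)_l$ on $E^2$. Let $z_1,\dots,z_r$ generate this kernel over $O$. Its formation commutes with $-\otimes_OA$, so the operators $\chi_i$ on $G\otimes A$ are $A$-linear combinations of the $z_j$. Thus $E\otimes A$ is finite over $A[z]$. By faithful flatness, $E$ is finite over $O[z]$.

Being central, the $z_j$ restrict to commuting operators on each $M_i$, compatible with the $\beta_i$ and $\gamma_i$. Each $\beta_i$ satisfies a monic equation over $O[z]$.

*Step 3.* These finitely many objects, maps, triangles and equations extend to an affine open neighbourhood $\operatorname{Spec}R$ of $y$, on which $M_0=M$ and $M_c$ is perfect. Put $H_i=\operatorname{Ext}_R^*(M_i,M)$. This is a graded $R[z,\beta_i]$-module, bounded below, and $\gamma_i$ induces an $R[z]$-linear injection
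$$H_i/\beta_iH_i\hookrightarrow H_{i+1}.$$
The module $H_c$ is finitely generated over $R$. If $H_{i+1}$ is finitely generated over $R[z]$, then $H_i$ is finitely generated over $R[z,\beta_i]$ by the graded Nakayama lemma. The monic equation makes it finitely generated over $R[z]$. Descending induction gives the assertion for $H_0$. ∎

**Theorem 5.3.** *For every $v\in V_x$ there is $M_v\in D(X)$, supported on $\overline{\{x\}}$, such that*
$$\sigma(M_v)=\{w:v\leadsto w\}$$
*and $\sigma_x(M_v)$ is the Zariski closure of $v$ in $V_x$.*

*Proof.* If $x$ is not a c.i. point, then no point of $\overline{\{x\}}$ is one. The structure sheaf of the reduced subscheme $\overline{\{x\}}$ then works.

Let $x$ be a c.i. point. Let $\mathcal M$ be the class of objects $M$ supported on $\overline{\{x\}}$ with $\Sigma_x(M)=\overline{\{v\}}$.

This class is nonempty. Applying (F1) repeatedly to $\kappa(x)$ gives $L\in D_{\rm fl}(A_x)\simeq D_{\rm fl}(\mathcal O_{X,x})$ with $\Sigma(L)=\overline{\{v\}}$. Extend $L$ to $X$ and tensor with $P_{\overline{\{x\}}}$. The resulting stalk at $x$ generates $\operatorname{thick}L$, by Hopkins–Neeman and Lemma 2.2.

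For $M\in\mathcal M$, Lemma 5.1(a) shows that $\sigma(M)$ contains all specializations of $v$. Over points that are not c.i. points it contains nothing else. Let $\operatorname{Bad}(M)$ be the set of c.i. points $y$ for which $\sigma_y(M)$ contains a point that is not a specialization of $v$. We must find $M\in\mathcal M$ with $\operatorname{Bad}(M)=\varnothing$.

Let $I(M)$ be the set of points $y\ne x$ carrying an initial point of $M$. The only initial point over $x$ is $v$. So Lemma 5.1(b) and (c) give
$$I(M)\subseteq\operatorname{Bad}(M)\subseteq\overline{I(M)}.$$
By Lemma 5.2, $I(M)$ is finite. It therefore contains every generic point of $\overline{\operatorname{Bad}(M)}$.

Choose $M\in\mathcal M$ with $Y=\overline{\operatorname{Bad}(M)}$ minimal. Suppose $Y\ne\varnothing$, and let $y$ be a generic point of $Y$. By minimality, every $M'\in\mathcal M$ with $\sigma(M')\subseteq\sigma(M)$ has $\overline{\operatorname{Bad}(M')}=Y$, hence $y\in I(M')$. Replace $M$ by one of these objects for which the closed set $\Sigma_y(M')$ is minimal.

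Let $w\in V_y$ be an initial point of $M$. Choose a homogeneous $s\in S_y\setminus w$ lying in every other minimal prime of $\mathfrak a_y(M)$. Since $\mathfrak m_y\subseteq w$, we have $\mathfrak m_ys\subseteq\sqrt{\mathfrak a_y(M)}$. After replacing $s$ by a power, the element
$$s\cdot\mathrm{id}\in\operatorname{Ext}^d(M_y,M_y)\otimes A_y,\qquad d=\deg s,$$
is killed by a power of $\mathfrak m_y$. A finitely generated module and its completion have the same $\mathfrak m_y$-power torsion. So this element comes from an $\mathfrak m_y$-power torsion class $\alpha\in\operatorname{Ext}^d(M_y,M_y)$.

By Lemma 2.3(b), extend $\alpha$ to a map $J\otimes M\to M[d]$, and let $M'$ be its cone. Each stalk of $M'$ lies in the thick subcategory generated by the corresponding stalk of $M$. Hence $\operatorname{Supp}M'\subseteq\operatorname{Supp}M$ and $\sigma(M')\subseteq\sigma(M)$.

Since $x$ is a proper generization of $y$, the class $\alpha$ vanishes at $x$. So $M'_x\cong M_x[d]\oplus M_x[1]$ and $M'\in\mathcal M$. But by (F1),
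$$\Sigma_y(M')=\Sigma_y(M)\cap\{s=0\},$$
which omits $w$. This contradicts the minimality of $\Sigma_y(M)$. ∎

Theorem 5.3 and Lemma 5.1(a) show that $v\leadsto w$ holds exactly when every support $\sigma(M)$ containing $v$ contains $w$. They also show that $\leadsto$ restricts to Zariski specialization on each $V_x$. In particular $\leadsto$ is a partial order.

## 6. Proof of Theorem A

**Theorem 6.1.** *Suppose each local ring of $X$ is a complete intersection or dominant. Consider the pairs $(Z,W)$ of specialization-closed subsets $Z\subseteq X$ and $W\subseteq V(X)$ with $W$ lying over $Z$. The map $(Z,W)\mapsto\mathcal T_{Z,W}$ is a bijection from these pairs to the proxy small thick tensor subcategories of $D(X)$.*

*Proof.* The category $\mathcal T_{Z,W}$ is thick and tensor. It contains $P_{\overline{\{x\}}}$ for $x\in Z$, and $M_v$ for $v\in W$. So it is proxy small, and $Z$ and $W$ are recovered as the unions of the supports of its objects.

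Conversely, let $\mathcal T$ be a proxy small thick tensor subcategory. Put $Z=\operatorname{Supp}\mathcal T$ and $W=\bigcup_{N\in\mathcal T}\sigma(N)$. Then $W$ is specialization-closed by Lemma 5.1(a), and $\mathcal T\subseteq\mathcal T_{Z,W}$.

Let $M\in\mathcal T_{Z,W}$. By Proposition 2.4, it suffices to show that $K_x\otimes M_x\in\mathcal T(x)$ for every $x\in Z$. The category $\mathcal T(x)$ is thick, and contains $K_x$ by proxy smallness. The set $\sigma_x(M)$ has finitely many generic points. Taking a finite direct sum, we find $N\in\mathcal T$ with $\sigma_x(M)\subseteq\sigma_x(N)$.

If $x$ is a c.i. point, (F1) and (F3) give
$$K_x\otimes M_x\in\operatorname{thick}(K_x,K_x\otimes N_x)\subseteq\mathcal T(x).$$

Otherwise $\mathcal O_{X,x}$ is dominant. If $M_x$ is perfect, then $K_x\otimes M_x\in\operatorname{thick}K_x$. If not, then $N_x$ is not perfect, so $\kappa(x)\in\operatorname{thick}(\mathcal O_{X,x},N_x)$. Tensoring with $K_x$ gives $\kappa(x)\in\mathcal T(x)$, so $\mathcal T(x)=D_{\rm fl}(\mathcal O_{X,x})$. ∎

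**Remark 6.2.** A partially ordered set is recovered from its lattice of specialization-closed subsets, through the completely join-irreducible elements. So in Theorem 6.1 the ordered set $V(X)$ is independent of the presentations, up to isomorphism. For the same reason it is isomorphic to Stevenson's ordered set in the cases treated in [T1] and [HLLP].

*Proof of Theorem A.* We use Thomason's theorem [Th, Theorem 2.1]. For an essentially small triangulated category $\mathcal T$, it says that
$$H\mapsto\mathcal T^H=\{M:[M]\in H\}$$
is a bijection from the subgroups of $K_0(\mathcal T)$ to the triangulated subcategories whose summand closure is $\mathcal T$.

Let $\mathcal A$ be a proxy small tensor preaisle and put $f=f_{\mathcal A}$. By Theorem 6.1, $\mathcal T=\operatorname{thick}\mathcal A$ equals $\mathcal T_{Z_f,W}$ for some $W$. By Thomason's theorem, $\operatorname{tria}\mathcal A=\mathcal T^H$ for some $H$. Theorem B gives $\mathcal A=\mathcal T^H\cap\mathcal U_f$.

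Conversely, take a triple $(f,W,H)$. Put $\mathcal T=\mathcal T_{Z_f,W}$, and consider the preaisle $\mathcal A=\mathcal T^H\cap\mathcal U_f$.

For $M\in\mathcal T$, the map $f$ is bounded below on $\operatorname{Supp}M$, since this set has finitely many generic points and all of them lie in $Z_f$. Hence $M[n]\in\mathcal U_f$ for $n\gg0$. It follows that $\operatorname{tria}\mathcal A=\mathcal T^H$.

For $M\in\mathcal T\cap\mathcal U_f$, the object $M\oplus M[1]$ has class zero and so lies in $\mathcal A$. Therefore $\mathcal A^\natural=\mathcal T\cap\mathcal U_f$. This category is tensor and contains $P_{\overline{\{x\}}}[-n]$ for all integers $n\le f(x)$.

Thus $\mathcal A$ is tensor and proxy small, $f_{\mathcal A}=f$, and $\mathcal A$ determines $W$ and $H$. It is closed under summands exactly when $\mathcal T^H=\mathcal T$. In that case it contains $\mathcal O_X$ exactly when $f\ge0$. ∎

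## 7. Proof of Theorem C

The ring need not be Gorenstein, so we cannot simply dualize Theorem B. Call a subcategory *cosuspended* if it contains $0$ and is closed under summands, extensions and $[-1]$. Write $\langle\mathcal S\rangle^-$ for the cosuspended closure, and put $(-)^*=\mathbf R\!\operatorname{Hom}_R(-,R)$.

**Lemma 7.1.** *Let $R$ be a local ring of dominant type. Let $\mathcal B\subseteq D_{\rm fl}(R)$ be cosuspended, with $K\in\mathcal T=\operatorname{thick}\mathcal B$. Put $s=\inf_{M\in\mathcal B}\inf M$. Then $\mathcal B=\{M\in\mathcal T:\inf M\ge s\}$.*

*Proof.* As in Proposition 3.2, it suffices to treat dominant rings and the passage from $Q$ to $Q/(t)$. Note that $\mathcal T=\bigcup_n\mathcal B[n]$.

Let $R$ be dominant. Suppose first that $\mathcal T$ consists of perfect complexes. Then $\mathcal T=\operatorname{thick}K$, and $(-)^*$ is a duality of $\mathcal T$. The Auslander–Buchsbaum formula gives $\sup M^*=\operatorname{depth}R-\inf M$ for $M\in\mathcal T$. Apply Lemma 3.1 to $\mathcal B^*$.

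Otherwise dominance gives $k\in\mathcal T$, so $k[-n]\in\mathcal B$ for some $n$. For any such $n$, the category $\mathcal B$ contains every $L\in D_{\rm fl}(R)$ with $\inf L\ge n$. If $n>s$, choose $M\in\mathcal B$ with $\inf M=n-1$, and a map $k[1-n]\to M$ that is injective on $H^{n-1}$. Its fibre has infimum at least $n$, so it lies in $\mathcal B$. Hence $k[1-n]\in\mathcal B$. Iterating proves the assertion.

Now let $R=Q/(t)$, with the lemma true for $Q$. Let $\mathcal B'$ be the cosuspended closure of $\mathcal B$ in $D_{\rm fl}(Q)$. It has the same infimum $s$. Its thick closure contains the restriction of $K$, which is a nonzero perfect $Q$-complex, and so contains $K^Q$. Hence $\mathcal B'$ contains the restriction of every $M\in\mathcal T$ with $\inf M\ge s$.

By (3.1), the functor $G=(R\otimes_Q-)[-1]$ sends $\mathcal B'$ into $\mathcal B$. So $G(M)\in\mathcal B$. Also by (3.1), there are triangles
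$$M[-j-2]\to M[-j]\to G(M)[-j]\qquad(j\ge0).$$
Since $M[-j]\in\mathcal B$ for $j\gg0$, descending induction gives $M\in\mathcal B$. ∎

*Proof of Theorem C.* Let $\mathcal B\subseteq D(R)$ be resolving. We claim that $M\in\mathcal B$ whenever
$$K_{\mathfrak p}^*\otimes M_{\mathfrak p}\in\langle K_{\mathfrak p}^*\otimes N_{\mathfrak p}:N\in\mathcal B\rangle^-\quad\text{for all }\mathfrak p.$$
The proof is that of Lemma 2.2 and Proposition 2.4 with arrows reversed. For $\mathfrak p$ minimal in $\operatorname{Supp}M$, it shows that $M_{\mathfrak p}$ is a summand of $N_{\mathfrak p}$ for some $N\in\mathcal B$. So multiplication by some $r\notin\mathfrak p$ on $M$ factors through $N$. Its fibre satisfies the local conditions and has smaller support. Noetherian induction and Lemma 2.1(c) prove the claim.

Put
$$g(\mathfrak p)=\sup_{N\in\mathcal B}(\operatorname{ht}\mathfrak p-\operatorname{depth}N_{\mathfrak p}).$$
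We have $\inf(K_{\mathfrak p}^*\otimes M_{\mathfrak p})=\operatorname{depth}M_{\mathfrak p}$ by [FI]. The claim and Lemma 7.1 therefore show that $\mathcal B$ is the subcategory attached to $(g,\operatorname{thick}\mathcal B)$.

The map $g$ is nonnegative because $R\in\mathcal B$. For $\mathfrak p\subseteq\mathfrak q$ we have the inequality [Ch, §A.6]
$$\operatorname{depth}N_{\mathfrak q}\le\operatorname{depth}N_{\mathfrak p}+\operatorname{ht}(\mathfrak q/\mathfrak p).$$
Since $R$ is Cohen–Macaulay, it follows that $g$ is order-preserving.

Conversely, the subcategory attached to a pair $(g,\mathcal T)$ is resolving. For each $M$, the numbers $\operatorname{ht}\mathfrak p-\operatorname{depth}M_{\mathfrak p}$ are bounded above [AIL, Theorem 1.1]. So the subcategory contains a shift of each object of $\mathcal T$, and its thick closure is $\mathcal T$.

Let $P$ be the Koszul complex on generators of $\mathfrak p$. Then $P^*[n]$ has projective dimension $n$ at the primes containing $\mathfrak p$, and vanishes elsewhere. So it belongs to the subcategory for every integer $n\le g(\mathfrak p)$. This recovers $g$ and proves the first bijection. The last assertion of the theorem is Theorem 6.1 with $Z=\operatorname{Spec}R$.

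It remains to treat modules. We have $\operatorname{depth}M_{\mathfrak p}\ge\inf M$, with equality at the associated primes of the lowest cohomology module. So $g\le\operatorname{ht}$ holds exactly when $\mathcal B\subseteq D^{\ge0}(R)$.

For $M\in D^{\ge0}(R)$, choose a bounded above resolution $F$ by finitely generated projectives, and put $C(M)=\operatorname{coker}(F^{-1}\to F^0)$. This module is well defined and additive up to projective summands. In the triangle
$$F^{\ge1}\to M\to C(M)\to F^{\ge1}[1],$$
the two outer terms lie in every resolving subcategory. Thus $M\in\mathcal B$ if and only if $C(M)\in\mathcal B$. So a resolving $\mathcal B\subseteq D^{\ge0}(R)$ is determined by the resolving subcategory $\mathcal B\cap\operatorname{mod}R$ of $\operatorname{mod}R$.

Finally, let $\mathcal C\subseteq\operatorname{mod}R$ be resolving. The module $C(M[-1])$ is a syzygy of $C(M)$. A triangle $L\to M\to N$ in $D^{\ge0}(R)$ is represented by a degreewise split exact sequence of resolutions. Since $H^{-1}(N)=0$, it yields an exact sequence
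$$0\to C(L)\to C(M)\to C(N)\to0.$$
Hence $\{M\in D^{\ge0}(R):C(M)\in\mathcal C\}$ is resolving, and its intersection with $\operatorname{mod}R$ is $\mathcal C$. ∎
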